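\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Dp}{\mathrm D^+_h}
\newcommand{\cP}{\mathscr P}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Lip}{Lip}
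\DeclareMathOperator{\cd}{CD}
\DeclareMathOperator{\rcd}{RCD}
\DeclareMathOperator{\evi}{EVI}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\bl}{BL}
\DeclareMathOperator{\be}{BE}
\newcommand{\Lbs}{\Lip_{\mathrm{bs}}(X)}

\begin{document}

\title[Bochner's inequality and the curvature-dimension condition]
{A Short Proof of the Equivalence of Bochner's Inequality and the
Entropic Curvature-Dimension Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erbar, Kuwada and Sturm that the
conditions $\cd^*(K,N)$, $\cd^e(K,N)$ and $\be(K,N)$ agree on
infinitesimally Hilbertian metric measure spaces. Like the original
proof, ours starts from the theory for $N=\infty$. The passage from
Bochner's inequality to convexity of the entropy previously rested on an
action estimate for a nonlinear flow. We replace that estimate by the
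triangle inequality along a geodesic cut into three pieces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold with Ricci curvature at least $K$ and dimension
at most $N$, smooth functions obey Bochner's inequality
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle
\ \ge\ K|\nabla f|^2+\tfrac1N(\Delta f)^2 .
\end{equation}
Erbar, Kuwada and Sturm \cite{EKS} showed that, on a metric measure space
with linear heat flow, a weak form of \eqref{eq:bochner} is equivalent to
the curvature-dimension bounds defined by optimal transport. The purpose
of this article is to give a simpler proof of their theorem, which is
Theorem~\ref{thm:main} below.

\medskip

The \textbf{curvature-dimension condition} of Sturm \cite{S06} and
Lott--Villani \cite{LV}, and its reduced version $\cd^*(K,N)$ due to
Bacher--Sturm \cite{BS}, are convexity properties of entropies on the
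Wasserstein space. The \textbf{Bakry--\'Emery condition} $\be(K,N)$
\cite{BE} takes \eqref{eq:bochner} itself as the definition. For
$N=\infty$ the two approaches were identified by Ambrosio, Gigli and
Savar\'e \cite{AGSb,AGSc}, see also \cite{AGMR}. The resulting class of
spaces is called $\rcd(K,\infty)$.

For finite $N$ we know of two proofs. In both, the hard part leads from
$\be(K,N)$ to convexity. The authors of \cite{EKS} introduce the
\textbf{entropic condition} $\cd^e(K,N)$, which asks that the entropy be
\emph{$(K,N)$-convex}: along unit speed geodesics it should satisfy
$f''\ge K+(f')^2/N$. They verify it by approximating a geodesic by regular
curves, regularizing the entropy, running the heat flow for an implicitly
defined time that depends on the entropy, and estimating the action of the
deformed curve \cite[Sec.~4.2]{EKS}. Ambrosio, Mondino and Savar\'e
\cite{AMS} prove action estimates for nonlinear diffusion equations, using
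their linearizations and weighted Sobolev spaces.

\medskip

Our observation is that it suffices to move \emph{two points} of the
geodesic, by the ordinary heat flow run at two constant rates. The
argument is purely metric. Let $S$ be a lower semicontinuous function with
dense domain $D(S)$ on a complete metric space. Suppose that it has a
gradient flow $(P_t)$ in the sense of the dimension-free \textbf{Evolution
Variational Inequality} $\evi_\lambda$, for some $\lambda\in\R$. We write
$\Dp g(h)=\limsup_{h\downarrow0}(g(h)-g(0))/h$.

\begin{introtheorem}[Theorem~\ref{thm:key}]\label{thm:intro-key}
Assume that for all $x,y\in D(S)$ and $a,b>0$
\begin{equation}\label{eq:rate}
\Dp\,\tfrac12 d(P_{a^2h}x,P_{b^2h}y)^2
\ \le\ N(b-a)^2-\tfrac K3(a^2+ab+b^2)\,d(x,y)^2 .
\end{equation}
Then $S$ is $(K,N)$-convex along every geodesic with endpoints in $D(S)$.
\end{introtheorem}

Here is the idea. Cut a unit speed geodesic $\gamma$ at $p<q$, put
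$f=S\circ\gamma$, and let $\gamma_p$ and $\gamma_q$ flow at rates $a^2$
and $b^2$. The two outer pieces grow at rates at most $-a^2f'(p)$ and
$b^2f'(q)$, the middle piece is controlled by \eqref{eq:rate}, and the
total length cannot decrease. With $a=1$, $b=1+\alpha(q-p)$ and
$q\downarrow p$ this gives $f''+2\alpha f'+N\alpha^2\ge K$. The choice
$\alpha=-f'/N$ is the assertion.

For the heat flow, \eqref{eq:rate} follows from Bochner's inequality by
the classical arguments of Bakry--Ledoux and Kuwada. The estimate for the
outer pieces also handles the opposite direction, for which
\cite[Thm.~3.17]{EKS} adapts the analysis of weighted Cheeger energies in
\cite{AGMR}.

\begin{introtheorem}[Theorem~\ref{thm:upgrade}]\label{thm:intro-upgrade}
If $S$ is $(K,N)$-convex, then $(P_t)$ satisfies the dimensional
inequality $\evi_{K,N}$.
\end{introtheorem}

These two facts lead to the full equivalence. Throughout the article
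$K\in\R$, $N\in(0,\infty)$ and $\kappa=K/N$. We denote by $\fs$ the
solution of $\fs''+\kappa\fs=0$ with $\fs(0)=0$, $\fs'(0)=1$, and put
$\fc=\fs'$. Formulas are read as limits when $K=0$.

\begin{introtheorem}[Summary; {\cite[Thm.~7]{EKS}}]\label{thm:main}
Let $(X,d,m)$ be an infinitesimally Hilbertian metric measure space in
which $m$ has full support. Consider the following properties.
\begin{itemize}
\item[(i)] $\cd^*(K,N)$.
\item[(ii)] $\cd^e(K,N)$.
\item[(iii)] $X$ is a length space, the growth condition \eqref{eq:exp}
holds, and an $\evi_{K,N}$ gradient flow of the entropy starts from every
$\mu\in\cP_2(X)$.
\item[(iv)] For all absolutely continuous $\mu,\nu\in\cP_2(X)$ and
$s,t>0$, the heat flow stays in $\cP_2(X)$ and
\begin{equation}\label{eq:W}
\fs\big(\tfrac12W_2(H_s\mu,H_t\nu)\big)^2\le
e^{-K(s+t)}\fs\big(\tfrac12W_2(\mu,\nu)\big)^2
+\frac N2\,\frac{1-e^{-K(s+t)}}{K(s+t)}\big(\sqrt t-\sqrt s\big)^2 .
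\end{equation}
\item[(v)] $\bl(K,N)$: for all $f\in W^{1,2}$ and $t>0$, $m$-a.e.,
\begin{equation}\label{eq:BL}
\Gamma(H_tf)+\beta(t)(\Delta H_tf)^2\le e^{-2Kt}H_t\Gamma(f),
\qquad \beta(t):=\frac{4Kt^2}{N(e^{2Kt}-1)} .
\end{equation}
\item[(vi)] $\be(K,N)$: for all $f\in D(\Delta)$ with
$\Delta f\in W^{1,2}$ and all $0\le g\in D(\Delta)$ with
$g,\Delta g\in L^\infty$,
\begin{equation}\label{eq:BE}
\int\Big(\tfrac12\Delta g\,\Gamma(f)-g\,\Gamma(f,\Delta f)\Big)\dd m
\ \ge\ \int g\Big(K\Gamma(f)+\tfrac1N(\Delta f)^2\Big)\dd m .
\end{equation}
\end{itemize}
Then {\rm(i)--(iii)} are equivalent and imply {\rm(iv)--(vi)}, with
\eqref{eq:W} valid for all $\mu,\nu\in\cP_2(X)$. Under
Assumption~\ref{ass} all six properties are equivalent.
\end{introtheorem}

\begin{remark*}
Apart from standard facts on gradient flows, optimal transport and Sobolev
calculus, we import two results. They are the $\rcd(K,\infty)$ theory
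(Theorem~\ref{thm:rcd}) and the uniqueness of optimal transport in such
spaces (Theorem~\ref{thm:RS}). Neither involves $N$, and both are also
inputs of \cite{EKS}. Every step that involves $N$ is proved here.

We have not found Theorem~\ref{thm:intro-key} in the literature. Its
closest ancestor is the proof by Daneri and Savar\'e \cite{DS} that
$\evi_\lambda$ implies $\lambda$-convexity, in which one point of a
geodesic is moved. Lemma~\ref{lem:first} and
Theorem~\ref{thm:intro-upgrade} are close to the local formulation of
$\evi_\lambda$ given by Muratori and Savar\'e \cite[Sec.~3]{MS}. The
remaining steps are streamlined versions of known arguments. The
implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) follow \cite{EKS}, the
localization behind (i)$\Leftrightarrow$(ii) goes back to
\cite{S06,BS,EKS}, and (v)$\Leftrightarrow$(vi) is due to Bakry and Ledoux
\cite{BL}, see also \cite[Cor.~2.3]{AGSc}. Proposition~\ref{prop:dual} is
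Kuwada's space-time duality \cite{K10,K15}; for $K=0$ see also \cite{BGL}.
\end{remark*}

\textbf{Organization of the article.}
Section~\ref{sec:metric} contains the metric arguments, including
Theorems~\ref{thm:intro-key} and~\ref{thm:intro-upgrade}. In
Section~\ref{sec:cd} we recall the dimension-free theory and show that
(i)--(iii) are equivalent. Section~\ref{sec:bochner} connects these
conditions with (iv)--(vi).

\section{$(K,N)$-convexity and EVI gradient flows}\label{sec:metric}

In this section $(Y,d)$ is a complete metric space and
$S:Y\to(-\infty,\infty]$ is lower semicontinuous, with dense domain
$D(S)=\{S<\infty\}$. We put $U_N=e^{-S/N}$. Geodesics are minimizing and
have constant speed.

\subsection{$(K,N)$-convex functions}

For $t\in[0,1]$ let $\sigma^{(t)}_\kappa(\theta)=\fs(t\theta)/\fs(\theta)$
if $\theta>0$ and $\kappa\theta^2<\pi^2$. Its value is $t$ if $\theta=0$
and $+\infty$ if $\kappa\theta^2\ge\pi^2$. Note that
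$\sigma^{(t)}_\kappa(\theta)=\sigma^{(t)}_{\kappa\theta^2}(1)$.

\begin{definition}
$S$ is \emph{$(K,N)$-convex} if any two points of $D(S)$ are joined by a
geodesic $(\gamma_t)_{t\in[0,1]}$ such that, with
$\theta=d(\gamma_0,\gamma_1)$,
\begin{equation}\label{eq:convex}
U_N(\gamma_t)\ge\sigma^{(1-t)}_\kappa(\theta)\,U_N(\gamma_0)
+\sigma^{(t)}_\kappa(\theta)\,U_N(\gamma_1)\qquad\text{for all }t\in[0,1].
\end{equation}
\end{definition}

We need two facts from calculus. The first is a variant of
\cite[Lem.~2.11]{EKS}.

\begin{lemma}\label{lem:C}
For $t\in(0,1)$ the set
\[
C_t=\big\{(w,x,y,k)\in\R^4:\ k<\pi^2,\ \
e^w\ge\sigma_k^{(1-t)}(1)\,e^x+\sigma^{(t)}_k(1)\,e^y\big\}
\]
is closed, convex and contains $0$. It lies in the half-space
$w\ge(1-t)x+ty+\frac12t(1-t)k$.
\end{lemma}

\begin{proof}
Euler's product gives
$\sigma_k^{(t)}(1)=t\prod_{j\ge1}\frac{j^2\pi^2-t^2k}{j^2\pi^2-k}$. The
logarithm of the $j$-th factor has second derivative
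$(j^2\pi^2-k)^{-2}-(j^2\pi^2t^{-2}-k)^{-2}\ge0$ in $k$. So
$\Phi=\sigma_k^{(1-t)}(1)e^{x-w}+\sigma^{(t)}_k(1)e^{y-w}$ is a sum of
log-convex functions, and it tends to $\infty$ as $k\uparrow\pi^2$. Hence
$C_t=\{\Phi\le1\}$ is closed and convex. Since
\begin{equation}\label{eq:taylor}
\sigma^{(t)}_k(1)=t+\tfrac16t(1-t^2)k+O(k^2),
\end{equation}
we have $\Phi(0)=1$ and $\nabla\Phi(0)=(-1,1-t,t,\frac12t(1-t))$. This
gives the half-space.
\end{proof}

In particular, \eqref{eq:convex} implies the \emph{$K$-convexity}
inequality
\begin{equation}\label{eq:Kconvex}
S(\gamma_t)\le(1-t)S(\gamma_0)+tS(\gamma_1)-\tfrac K2t(1-t)\theta^2 .
\end{equation}

\begin{lemma}\label{lem:ode}
Let $f:[0,L]\to\R$ be continuous and $\lambda$-convex for some
$\lambda\in\R$, and let $f''\ge K+(f')^2/N$ almost everywhere. Then
$\kappa L^2<\pi^2$, and $u=e^{-f/N}$ satisfies
\[
\fs(L)\,u(r)\ge\fs(L-r)\,u(0)+\fs(r)\,u(L)\qquad\text{for all }r\in[0,L].
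\]
\end{lemma}

\begin{proof}
The distribution $f''$ is a measure with nonnegative singular part. Hence
$\eta:=-(u''+\kappa u)=\frac uN\big(f''-(f')^2/N-K\big)$ is a nonnegative
measure on $(0,L)$. If $0<p<r<q<L$ and $\kappa(q-p)^2\le\pi^2$, then two
integrations by parts give
\[
\fs(q-p)u(r)-\fs(q-r)u(p)-\fs(r-p)u(q)
=\int_p^q\fs\big((r\wedge v)-p\big)\,\fs\big(q-(r\vee v)\big)\dd\eta(v)\ge0 .
\]
By continuity the left side is also nonnegative when $p=0$ or $q=L$. If
$\kappa L^2\ge\pi^2$, the choice $p=0$, $q=\pi/\sqrt\kappa$ contradicts
$u>0$. So $\kappa L^2<\pi^2$, and we may take $p=0$, $q=L$.
\end{proof}

\subsection{Evolution Variational Inequalities}

\begin{definition}
Let $(x_t)_{t>0}$ be a locally absolutely continuous curve in $D(S)$ with
$x_t\to x_0$ as $t\downarrow0$. It is an \emph{$\evi_\lambda$ gradient
flow} starting from $x_0$ if for every $z\in D(S)$ the function
$\theta_t=d(x_t,z)$ satisfies, for a.e.\ $t$,
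\begin{equation}\label{eq:evi}
\ddt\tfrac12\theta_t^2+\tfrac\lambda2\theta_t^2\le S(z)-S(x_t).
\end{equation}
It is an \emph{$\evi_{K,N}$ gradient flow} if instead
\begin{equation}\label{eq:evikn}
\ddt\fs(\theta_t/2)^2+K\fs(\theta_t/2)^2
\le\frac N2\Big(1-\frac{U_N(z)}{U_N(x_t)}\Big).
\end{equation}
\end{definition}

The function $\fs(\theta/2)^2$ has derivative $\fs(\theta)/2$, and
$\fc(\theta)=1-2\kappa\,\fs(\theta/2)^2$. Thus \eqref{eq:evikn} can be
written as
\begin{equation}\label{eq:evikn2}
\ddt\fs(\theta_t/2)^2\le\frac N2\Big(\fc(\theta_t)-\frac{U_N(z)}{U_N(x_t)}\Big).
\end{equation}

\begin{lemma}\label{lem:forget}
If $Y$ is connected, every $\evi_{K,N}$ gradient flow is an $\evi_K$
gradient flow.
\end{lemma}

\begin{proof}
We first check that $\kappa\theta_t^2<\pi^2$ for $t>0$. If $K>0$, then
\eqref{eq:evikn2} gives $\ddt\fc(\theta_t)\ge-K\fc(\theta_t)$. So
$\fc(d(x_t,z))\ge-e^{-Kt}>-1$ for all $z\in D(S)$, and by density for all
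$z\in Y$. Thus $d(x_t,\cdot)$ omits the value $\pi/\sqrt\kappa$, and by
connectedness it stays below it.

Now fix $t$ with $\theta=\theta_t>0$ and put $v=(S(z)-S(x_t))/N$. By
Lemma~\ref{lem:C},
\[
\log\big(\sigma^{(1-r)}_\kappa(\theta)+\sigma^{(r)}_\kappa(\theta)e^{-v}\big)
\ge-rv+\tfrac12r(1-r)\kappa\theta^2\qquad(0<r<1).
\]
Differentiation at $r=0$ yields
$\frac\theta{\fs(\theta)}(\fc(\theta)-e^{-v})\le v-\frac\kappa2\theta^2$.
So \eqref{eq:evikn2}, multiplied by $2\theta/\fs(\theta)$, implies
\eqref{eq:evi} with $\lambda=K$. Where $\theta_t=0$, both sides of
\eqref{eq:evi} vanish a.e.
\end{proof}

\emph{For the rest of this section we assume that, for some
$\lambda\in\R$, an $\evi_\lambda$ gradient flow $(P_tx)_t$ starts from
every $x\in Y$.} We use the following standard consequences, see
\cite[Sec.~3]{DS} and \cite[Sec.~3]{MS}. The flows are unique and form a
semigroup, $t\mapsto S(P_tx)$ is continuous on $(0,\infty)$, and $S$ is
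$\lambda$-convex along every geodesic.

\begin{lemma}[First variation]\label{lem:first}
Let $\gamma:[0,L]\to Y$ be a unit speed geodesic from $x\in D(S)$ to
$z\ne x$. Then
\[
\Dp\,d(P_hx,z)\le\liminf_{\eps\downarrow0}\frac{S(\gamma_\eps)-S(x)}\eps .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:evi} over $(0,h)$ and use the lower semicontinuity of
$S$. This gives, for every $y\in Y$,
\begin{equation}\label{eq:evi0}
\Dp\,\tfrac12d(P_hx,y)^2\le S(y)-S(x)-\tfrac\lambda2d(x,y)^2 .
\end{equation}
By the triangle inequality,
\[
d(P_hx,z)-L\ \le\ d(P_hx,\gamma_\eps)-\eps
\ \le\ \frac{d(P_hx,\gamma_\eps)^2-\eps^2}{2\eps}.
\]
Hence \eqref{eq:evi0} with $y=\gamma_\eps$ shows that
$\Dp d(P_hx,z)\le(S(\gamma_\eps)-S(x))/\eps-\lambda\eps/2$.
\end{proof}

\begin{theorem}\label{thm:upgrade}
If $S$ is $(K,N)$-convex, then every $(P_tx)_t$ is an $\evi_{K,N}$
gradient flow.
\end{theorem}

\begin{proof}
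Let $x,z\in D(S)$ and $L=d(x,z)>0$. Since $U_N$ is finite,
\eqref{eq:convex} forces $\kappa L^2<\pi^2$. It also provides a unit speed
geodesic from $x$ to $z$ with
\[
S(\gamma_\eps)-S(x)\le
-N\log\frac{\fs(L-\eps)+\fs(\eps)\,U_N(z)/U_N(x)}{\fs(L)} .
\]
By Lemma~\ref{lem:first},
\[
\Dp\,\fs\big(\tfrac12d(P_hx,z)\big)^2=\frac{\fs(L)}2\,\Dp d(P_hx,z)
\le\frac N2\Big(\fc(L)-\frac{U_N(z)}{U_N(x)}\Big).
\]
For $x=z$ the same bound follows from \eqref{eq:evi0}. Applying it at the
points of a trajectory and using the semigroup property, we obtain
\eqref{eq:evikn2}.
\end{proof}

\begin{proposition}\label{prop:expansion}
If $(P_tx)_t$ and $(P_ty)_t$ are $\evi_{K,N}$ gradient flows, then for
$s,t>0$
\begin{equation}\label{eq:expansion}
\fs\big(\tfrac12d(P_sx,P_ty)\big)^2\le
e^{-K(s+t)}\fs\big(\tfrac12d(x,y)\big)^2
+\frac N2\,\frac{1-e^{-K(s+t)}}{K(s+t)}\big(\sqrt t-\sqrt s\big)^2 .
\end{equation}
\end{proposition}

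\begin{proof}
Let $g(s,t)$ be the left side and $Q(s,t)=U_N(P_ty)/U_N(P_sx)$. By
\eqref{eq:evikn}, almost everywhere on each coordinate line,
\[
\partial_sg\le\tfrac N2(1-Q)-Kg,\qquad
\partial_tg\le\tfrac N2(1-Q^{-1})-Kg .
\]
The right sides are continuous on $(0,\infty)^2$, and
$sQ+tQ^{-1}\ge2\sqrt{st}$. Moving one variable at a time, we see that the
upper right derivative of $w(r)=g(rs,rt)$ at any $r>0$ is at most
$\frac N2(\sqrt t-\sqrt s)^2-K(s+t)w(r)$. Now apply Gronwall's lemma on
$[0,1]$.
\end{proof}

\subsection{From expansion bounds to $(K,N)$-convexity}

The next result is the main step of the article.

\begin{theorem}\label{thm:key}
Assume \eqref{eq:rate} for all $x,y\in D(S)$ and $a,b>0$. Then
\eqref{eq:convex} holds along every geodesic with endpoints in $D(S)$.
\end{theorem}

\begin{proof}
Parametrize the geodesic by arc length, $\gamma:[0,L]\to Y$ with $L>0$.
The function $f=S\circ\gamma$ is $\lambda$-convex and lower
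semicontinuous, hence finite and continuous. Let $0<p<q<L$ be points where
$f$ is differentiable, and let $a,b>0$. The triangle inequality gives
\[
L\le d(\gamma_0,P_{a^2h}\gamma_p)+d(P_{a^2h}\gamma_p,P_{b^2h}\gamma_q)
+d(P_{b^2h}\gamma_q,\gamma_L),
\]
with equality at $h=0$. By Lemma~\ref{lem:first}, the first and the last
term have upper right derivatives at most $-a^2f'(p)$ and $b^2f'(q)$ at
$h=0$. Therefore
\begin{equation}\label{eq:three}
0\le b^2f'(q)-a^2f'(p)+\Dp\,d(P_{a^2h}\gamma_p,P_{b^2h}\gamma_q).
\end{equation}
Put $\theta=q-p$ and insert \eqref{eq:rate}:
\[
0\le b^2f'(q)-a^2f'(p)+\frac{N(b-a)^2}\theta-\frac K3(a^2+ab+b^2)\,\theta .
\]
Since $f$ is $\lambda$-convex, $f''(p)$ exists for a.e.\ $p$. Fix such a
$p$ and $\alpha\in\R$. Choose $a=1$ and $b=1+\alpha\theta$, divide by
$\theta$, and let $q\downarrow p$. We obtain
\[
0\le f''(p)+2\alpha f'(p)+N\alpha^2-K .
\]
For $\alpha=-f'(p)/N$ this reads $f''(p)\ge K+f'(p)^2/N$.
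Lemma~\ref{lem:ode} concludes the proof.
\end{proof}

\begin{remark}
Other contraction estimates can be inserted into \eqref{eq:three}. For
$a=1$ and $b=1+\alpha\theta$, the bound \eqref{eq:expansion} also makes
the last term at most $(N\alpha^2-K)\theta+o(\theta)$. So, if any two
points of $D(S)$ are joined by a geodesic, then $(K,N)$-convexity,
$\evi_{K,N}$ and \eqref{eq:expansion} are equivalent for an $\evi_\lambda$
semigroup. Similarly, consider the equal-time estimate
\[
\Dp\,\tfrac12d(P_hx,P_hy)^2\le-Kd(x,y)^2-\tfrac1N\big(S(x)-S(y)\big)^2,
\]
whose integrated form is studied for the heat flow in \cite{BGGK}.
Inserted into \eqref{eq:three} with $a=b=1$, it gives $f''\ge K+(f')^2/N$
directly.
\end{remark}

\section{Entropic, reduced and Riemannian curvature-dimension conditions}
\label{sec:cd}

\subsection{The entropic and the reduced condition}

From now on $(X,d)$ is a complete separable metric space, $m$ is a locally
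finite Borel measure with full support, and $o\in X$ is a base point. Let
$(\cP_2(X),W_2)$ be the Wasserstein space. A \emph{dynamic optimal
coupling} is a probability measure $\boldsymbol\pi$ on geodesics
$\gamma:[0,1]\to X$ under which the law of $(\gamma_0,\gamma_1)$ is an
optimal coupling. The laws $\mu_t$ of $\gamma_t$ then form a geodesic in
$\cP_2(X)$, and every geodesic arises in this way. If $X$ is geodesic, so
does every optimal coupling. If $X$ is a length space, so is $\cP_2(X)$.
See \cite{S06,Vil}.

We put $\ent(\mu)=\int\rho\log\rho\dd m$ if $\mu=\rho m$ and
$(\rho\log\rho)_+$ is integrable, and $\ent(\mu)=+\infty$ otherwise. Under
the condition
\begin{equation}\label{eq:exp}
\int e^{-c\,d(o,x)^2}\dd m(x)<\infty\qquad\text{for some }c>0,
\end{equation}
the entropy is lower semicontinuous on $\cP_2(X)$ and omits the value
$-\infty$ \cite[Sec.~7]{AGSa}. Its domain is dense because $m$ has full
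support. So Section~\ref{sec:metric} applies to $Y=\cP_2(X)$ and $S=\ent$.

\begin{definition}
The space satisfies $\cd^e(K,N)$, respectively $\cd(K,\infty)$, if any two
measures of finite entropy in $\cP_2(X)$ are joined by a geodesic of such
measures along which $S=\ent$ satisfies \eqref{eq:convex}, respectively
\eqref{eq:Kconvex}.

It satisfies $\cd^*(K,N)$ if any two probability measures $\mu_i=\rho_im$,
$i=0,1$, of bounded support admit an optimal coupling $q$ and a connecting
geodesic $\mu_t=\rho_tm$ of such measures with
\begin{equation}\label{eq:cds}
\int\rho_t^{-1/N'}\dd\mu_t\ge\int\Big[
\sigma^{(1-t)}_{K/N'}(d(x,y))\,\rho_0(x)^{-1/N'}
+\sigma^{(t)}_{K/N'}(d(x,y))\,\rho_1(y)^{-1/N'}\Big]\dd q(x,y)
\end{equation}
for all $t\in[0,1]$ and $N'\ge N$.
\end{definition}

The following consequences are standard, cf.\ \cite{S06,BS}. They show in
particular that Theorem~\ref{thm:main} is unchanged if \eqref{eq:exp} is
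required for every $c>0$.

\begin{lemma}\label{lem:basic}
Assume $\cd^e(K,N)$ or $\cd^*(K,N)$. Then $X$ is proper and geodesic,
\eqref{eq:exp} holds for every $c>0$, and $\cd(K,\infty)$ holds.
\end{lemma}

\begin{proof}
Put $n=N$ in the first case and $n=\max\{N,1\}$ in the second. Let
$0<r\le R$ with $m(B_r(x))<\infty$, and let $A\subset B_R(x)$ have finite
positive measure. Apply the hypothesis to the uniform distributions on
$B_{r/2}(x)$ and $A$, at time $t=r/(4R)$. Then $\mu_t$ is concentrated on
$B_r(x)$. By Jensen's inequality, the left side of \eqref{eq:convex}, or
of \eqref{eq:cds} with $N'=n$, is at most $m(B_r(x))^{1/n}$. Since
$\sigma_k^{(t)}(\theta)\ge te^{-\theta\sqrt{|k|}}$ and $A$ is arbitrary,
\[
m(B_R(x))\le(4R/r)^n\,e^{2R\sqrt{n|K|}}\,m(B_r(x)).
\]
This gives \eqref{eq:exp} for all $c$. It also shows that $m$ is doubling
at bounded scales, so $X$ is proper. Transporting between small balls, we
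find geodesics whose endpoints are arbitrarily close to any two given
points. So $X$ is geodesic by the Arzel\`a--Ascoli theorem.

$\cd^e(K,N)$ implies $\cd(K,\infty)$ by Lemma~\ref{lem:C}. Under
$\cd^*(K,N)$, subtract $1$ from \eqref{eq:cds}, multiply by $N'$ and let
$N'\to\infty$. We have $N'(\rho^{-1/N'}-1)\downarrow-\log\rho$, and bounded
sets have finite measure. So \eqref{eq:taylor} yields \eqref{eq:Kconvex}
for endpoints of finite entropy and bounded support. General endpoints of
finite entropy are limits, in $W_2$ and in entropy, of their normalized
restrictions to balls. The corresponding dynamic optimal couplings have a
weakly convergent subsequence because $X$ is proper. Along it the
marginals at time $t$ converge in $W_2$, since
$d(o,\gamma_t)\le d(o,\gamma_0)+d(o,\gamma_1)$. Lower semicontinuity of
$\ent$ gives \eqref{eq:Kconvex} in the limit.
\end{proof}

\subsection{Heat flow and the dimension-free theory}\label{sec:recap}

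We recall some material from \cite{AGSa,AGSb}. Let $|\nabla f|$ denote the
local Lipschitz constant and $|\nabla f|_w$ the minimal weak upper
gradient. The space is \emph{infinitesimally Hilbertian} if the Cheeger
energy $\frac12\int|\nabla f|_w^2\dd m$ is a quadratic form on its domain
$W^{1,2}\subset L^2$. \emph{We assume this from now on.} Then
$\Gamma(f)=|\nabla f|_w^2$ polarizes to a continuous, local, bilinear map
$\Gamma:W^{1,2}\times W^{1,2}\to L^1$, and $\int\Gamma(f,g)\dd m$ is a
Dirichlet form. Its generator is $\Delta$. The heat semigroup
$H_t=e^{t\Delta}$ is symmetric and Markovian, and it acts on every $L^p$.
We write $H_t(\rho m)=(H_t\rho)m$.

Let $\Lbs$ be the set of Lipschitz functions with bounded support. Under
\eqref{eq:exp}, each $f\in\Lbs$ lies in $W^{1,2}$ and satisfies
$|\nabla f|_w\le|\nabla f|$. Moreover, for each $f\in W^{1,2}$ there are
$f_j\in\Lbs$ with
\begin{equation}\label{eq:dense}
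f_j\to f\ \text{ in }W^{1,2},\qquad
|\nabla f_j|\to|\nabla f|_w\ \text{ in }L^2 .
\end{equation}

\begin{assumption}\label{ass}
$X$ is a length space, \eqref{eq:exp} holds, and each $f\in W^{1,2}$ with
$\Gamma(f)\le1$ agrees a.e.\ with a $1$-Lipschitz function.
\end{assumption}

The next theorem is proved in \cite[Secs.~5, 6]{AGSb},
\cite[Thms.~6.1, 7.1]{AGMR} and \cite[Cors.~3.18, 4.18]{AGSc}. See also
the summary in \cite[Thm.~4.1]{Sav}.

\begin{theorem}\label{thm:rcd}
The following conditions are equivalent, and define the $\rcd(K,\infty)$
spaces.
\begin{itemize}
\item[(a)] $\cd(K,\infty)$ holds.
\item[(b)] $X$ is a length space, \eqref{eq:exp} holds, and an $\evi_K$
gradient flow of $\ent$ starts from every $\mu\in\cP_2(X)$.
\item[(c)] Assumption~\ref{ass} holds, and
$W_2(H_t\mu,H_t\nu)\le e^{-Kt}W_2(\mu,\nu)$ for all $t>0$ and all
absolutely continuous $\mu,\nu\in\cP_2(X)$.
\item[(d)] Assumption~\ref{ass} holds, and
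$\Gamma(H_tf)\le e^{-2Kt}H_t\Gamma(f)$ for all $t>0$ and $f\in W^{1,2}$.
\end{itemize}
In this case the semigroup in {\rm(b)} is the continuous extension of
$H_t$ to $\cP_2(X)$, again denoted by $H_t$. For bounded Borel $f$, the
function $\tH_tf(x)=\int f\dd H_t\delta_x$ is continuous on
$(0,\infty)\times X$, is a version of $H_tf$, and satisfies
$\int\tH_tf\dd\mu=\int f\dd H_t\mu$ for all $\mu\in\cP_2(X)$.
\end{theorem}

By (b), the entropy is then $K$-convex along every geodesic. So the
following result of Rajala and Sturm applies.

\begin{theorem}[{\cite[Cor.~1.4]{RS}}]\label{thm:RS}
In a geodesic $\rcd(K,\infty)$ space, two absolutely continuous measures
in $\cP_2(X)$ have exactly one dynamic optimal coupling. Under it,
$\gamma$ is almost surely a measurable function of $\gamma_0$.
\end{theorem}

\subsection{Equivalent forms of the Riemannian condition}

\begin{theorem}\label{thm:123}
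Properties {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:main}
are equivalent. They imply $\rcd(K,\infty)$, and the flow in {\rm(iii)} is
the heat flow.
\end{theorem}

\begin{proof}[Proof of all assertions except {\rm(iii)$\Rightarrow$(ii)}]
Each of (i) and (ii) implies that $X$ is a geodesic $\rcd(K,\infty)$
space, by Lemma~\ref{lem:basic}. Hence (ii)$\Rightarrow$(iii) follows from
Theorems~\ref{thm:rcd} and~\ref{thm:upgrade}. Since $\cP_2(X)$ is
connected, Lemma~\ref{lem:forget} shows that (iii) implies
$\rcd(K,\infty)$ and that the flow is $H_t$. The implication
(iii)$\Rightarrow$(ii) will follow from the chain
(iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(ii) in
Section~\ref{sec:bochner}.

It remains to prove (i)$\Leftrightarrow$(ii) in a geodesic
$\rcd(K,\infty)$ space. Let $\boldsymbol\pi$ be the dynamic optimal
coupling of $\mu_i=\rho_im\in\cP_2(X)$, $i=0,1$, and let $t\in(0,1)$. If
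$\boldsymbol\pi(A)>0$, let $\mu^A_s$ be the law of $\gamma_s$ under
$\boldsymbol\pi(\,\cdot\,|A)$. By Theorem~\ref{thm:RS}, the only geodesic
and the only optimal coupling between $\mu_0^A$ and $\mu_1^A$ are those
induced by $\boldsymbol\pi(\,\cdot\,|A)$.

If $\rho_i(\gamma_i)$ and $d(o,\gamma_i)$, $i=0,1$, are bounded on $A$,
then $\cd(K,\infty)$ shows that $\mu_t^A\ll m$. Such sets exhaust
$\boldsymbol\pi$, so $\mu_t=\rho_tm$. Now apply Theorem~\ref{thm:RS} to
the transports from $\mu_t$ to $\mu_0$ and to $\mu_1$, and to the one from
$\mu_1$ to $\mu_0$. We see that $\gamma$ is almost surely a function of
$\gamma_s$ for each $s\in\{0,t,1\}$. For these $s$ the density of
$\mu^A_s$ therefore satisfies
\begin{equation}\label{eq:density}
\rho_s^A(\gamma_s)=\rho_s(\gamma_s)/\boldsymbol\pi(A)
\qquad\text{for $\boldsymbol\pi$-a.e. }\gamma\in A .
\end{equation}
Define the almost surely finite vector
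\[
Z(\gamma)=\tfrac1N\big(-\log\rho_t(\gamma_t),\,-\log\rho_0(\gamma_0),\,
-\log\rho_1(\gamma_1),\,K d(\gamma_0,\gamma_1)^2\big).
\]
We claim that each of (i) and (ii) is equivalent to
\begin{equation}\label{eq:pointwise}
Z\in C_t\quad\boldsymbol\pi\text{-a.s.},\qquad
\text{for all $\mu_0,\mu_1,t$ as above.}
\end{equation}
Call $A$ \emph{admissible} if $\boldsymbol\pi(A)>0$ and $Z$,
$d(o,\gamma_0)$, $d(o,\gamma_1)$ are bounded on $A$. Every set of positive
measure contains an admissible one.

Assume (i). By \eqref{eq:density}, inequality \eqref{eq:cds} for
$\mu_0^A,\mu_1^A$ and $N'=N$ is the integral over $A$ of the inequality
expressing $Z\in C_t$. So no admissible $A$ lies in $\{Z\notin C_t\}$,
which proves \eqref{eq:pointwise}.

Assume (ii). By \eqref{eq:density}, the mean of $Z$ over an admissible $A$
is
\[
\tfrac1N\big(-\ent(\mu_t^A),\,-\ent(\mu_0^A),\,-\ent(\mu_1^A),\,
KW_2(\mu_0^A,\mu_1^A)^2\big)-\tfrac1N\log\boldsymbol\pi(A)\cdot(1,1,1,0).
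\]
This point lies in $C_t$, because $C_t$ is invariant under translation
along $(1,1,1,0)$. If \eqref{eq:pointwise} failed, $Z$ would map some
admissible set into a closed ball disjoint from $C_t$. The mean would lie
in that ball, a contradiction.

Conversely, assume \eqref{eq:pointwise}. Then
$\kappa d(\gamma_0,\gamma_1)^2<\pi^2$ a.s., so the cases $t=0,1$ of (i)
and (ii) are trivial. Since $C_t$ is convex and contains $0$, we have
$\frac N{N'}Z\in C_t$ for $N'\ge N$. Integrating this inequality gives
\eqref{eq:cds}, hence (i). If $\mu_0$ and $\mu_1$ have finite entropy, so
does $\mu_t$, and $Z$ is integrable. Its mean lies in the closed convex
set $C_t$, which is (ii).
\end{proof}

\section{Equivalence with the Bochner inequality}\label{sec:bochner}

\subsection{From $\evi_{K,N}$ to $\bl(K,N)$ and $\be(K,N)$}

Under (iii) the heat flow is an $\evi_{K,N}$ gradient flow. So
Proposition~\ref{prop:expansion} gives \eqref{eq:W} for all
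$\mu,\nu\in\cP_2(X)$, and in particular (iii)$\Rightarrow$(iv). To
differentiate this bound we use the following lemma.

\begin{lemma}\label{lem:time}
Let $X$ be an $\rcd(K,\infty)$ space and let $f\in\Lbs$ satisfy
$\Delta H_tf\in L^\infty$ for all $t>0$. Then $\partial_t\tH_tf$ exists
and is continuous on $(0,\infty)\times X$, and it is a version of
$\Delta H_tf$.
\end{lemma}

\begin{proof}
For $0<\eps<t$ the identity
$\tH_tf=\tH_\eps f+\int_\eps^t\tH_{r-\eps}(\Delta H_\eps f)\dd r$ holds
$m$-a.e. Both sides are continuous on $X$, so it holds everywhere.
\end{proof}

\begin{theorem}\label{thm:45}
Under Assumption~\ref{ass}, {\rm(iv)} implies {\rm(v)}.
\end{theorem}

\begin{proof}
We may assume that $X$ has more than one point, and hence no isolated
points.

We first check $\rcd(K,\infty)$, using \eqref{eq:W} with $s=t$. If $K>0$,
it shows that $W_2(H_t\mu,H_t\nu)$ never equals $\pi/\sqrt\kappa$. By
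continuity along the segment $(1-r)\mu+r\nu$, this distance is less than
$\pi/\sqrt\kappa$. So, for any $K$, we can invert $\fs$ in \eqref{eq:W}
and find
\[
W_2(H_t\mu,H_t\nu)\le(e^{-Kt}+o(1))\,W_2(\mu,\nu)
\qquad\text{uniformly as }W_2(\mu,\nu)\to0 .
\]
The absolutely continuous measures are dense in the length space
$\cP_2(X)$. Summing along fine chains therefore gives condition (c) of
Theorem~\ref{thm:rcd}. By continuity, \eqref{eq:W} now extends to all of
$\cP_2(X)$.

Let $f\in\Lbs$ and $F(t,x)=\tH_tf(x)$. The functions
$G_\eps(z)=\sup_{0<d(z,w)<\eps}|f(z)-f(w)|/d(z,w)$ decrease to
$|\nabla f|$ as $\eps\downarrow0$, and for all $z,w$
\[
|f(z)-f(w)|\le G_\eps(z)\,d(z,w)+\Lip(f)\,d(z,w)^2/\eps .
\]
Integrate against an optimal coupling of $H_t\delta_x$ and $H_s\delta_y$.
With $W=W_2(H_t\delta_x,H_s\delta_y)$ we get
\[
|F(s,y)-F(t,x)|\le\big(\tH_t(G_\eps^2)(x)\big)^{1/2}\,W+\Lip(f)\,W^2/\eps .
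\]
As $(s,y)\to(t,x)$ we have $W\to0$, and \eqref{eq:W} gives
\[
W^2\le(1+o(1))\,e^{-2Kt}\big(d(x,y)^2+(s-t)^2/\beta(t)\big).
\]
Letting $\eps\downarrow0$ afterwards, we conclude that
\begin{equation}\label{eq:slope}
\limsup_{(s,y)\to(t,x)}
\frac{|F(s,y)-F(t,x)|}{\sqrt{d(x,y)^2+(s-t)^2/\beta(t)}}
\le M:=e^{-Kt}\big(\tH_t(|\nabla f|^2)(x)\big)^{1/2}.
\end{equation}
Taking $y=x$ shows that $\Delta H_tf\in L^\infty$, so Lemma~\ref{lem:time}
applies. Next let $y\to x$ along a sequence realizing $|\nabla\tH_tf|(x)$.
Take $s=t\pm\alpha\,d(x,y)$, with the sign of $F(t,y)-F(t,x)$. Then
\eqref{eq:slope} gives
\[
|\nabla\tH_tf|(x)+\alpha\,\partial_tF(t,x)\le M\sqrt{1+\alpha^2/\beta(t)}
\qquad\text{for all }\alpha\in\R .
\]
Optimizing in $\alpha$ yields
$|\nabla\tH_tf|^2+\beta(t)(\partial_tF)^2\le M^2$. Finally, apply this to
the functions $f_j$ in \eqref{eq:dense}. Since $H_t$ is bounded on
$W^{1,2}$ and on $L^1$, and $\Delta H_t$ is bounded on $L^2$, we obtain
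\eqref{eq:BL} in the limit.
\end{proof}

\begin{proposition}\label{prop:56}
Properties {\rm(v)} and {\rm(vi)} are equivalent.
\end{proposition}

\begin{proof}
Let $g$ be as in (vi). Then $s\mapsto H_sg$ is Lipschitz in $L^\infty$,
with weak$^*$ continuous weak$^*$ derivative $H_s\Delta g$. If $f$ is as
in (vi), then $s\mapsto H_sf$ is $C^1$ from $[0,\infty)$ to $W^{1,2}$.

Assume (v) and integrate \eqref{eq:BL} against $g$:
\[
\int g\,\Gamma(H_tf)\dd m+\beta(t)\int g\,(\Delta H_tf)^2\dd m
\le e^{-2Kt}\int H_tg\,\Gamma(f)\dd m .
\]
Equality holds at $t=0$, and $\beta(t)=2t/N+o(t)$. Differentiating at
$t=0$ gives \eqref{eq:BE}.

Assume (vi) and let $f\in W^{1,2}$. The function
$\Phi(s)=e^{-2Ks}\int H_sg\,\Gamma(H_{t-s}f)\dd m$ is continuous on
$[0,t]$ and $C^1$ on $(0,t)$. By \eqref{eq:BE} for the pair
$H_{t-s}f$, $H_sg$, and by Jensen's inequality,
\[
\Phi'(s)\ge\frac2Ne^{-2Ks}\int H_sg\,(\Delta H_{t-s}f)^2\dd m
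\ge\frac2Ne^{-2Ks}\int g\,(\Delta H_tf)^2\dd m .
\]
The Cauchy--Schwarz inequality gives
$\frac2N\int_0^te^{-2Ks}\dd s\ge\frac2Nt^2\big/\int_0^te^{2Ks}\dd s=\beta(t)$.
So \eqref{eq:BL} holds after integration against $g$. This suffices,
because any $0\le g_0\in L^2\cap L^\infty$ is the weak$^*$ limit of the
functions $g=\frac1\eps\int_0^\eps H_sg_0\dd s$, which are allowed in
(vi).
\end{proof}

The first half of this proof used only $\beta(t)=2t/N+o(t)$. So the
variant of $\bl(K,N)$ in \cite[Sec.~4.1]{EKS}, where the coefficient is
prescribed only as $t\to0$, is equivalent to (vi) as well.

\subsection{From $\bl(K,N)$ back to $\cd^e(K,N)$}

In this subsection we suppose that Assumption~\ref{ass} and (v) hold. Then
$X$ is an $\rcd(K,\infty)$ space by Theorem~\ref{thm:rcd}(d). We only have
to verify \eqref{eq:rate} for the heat flow. We first pass from
\eqref{eq:BL} to an estimate at every point, by the usual localization of
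Assumption~\ref{ass}, cf.\ \cite[Sec.~3]{AGSc}.

\begin{lemma}\label{lem:everywhere}
For $f\in\Lbs$, the derivative $\partial_t\tH_tf$ is continuous on
$(0,\infty)\times X$, and everywhere on this set
\begin{equation}\label{eq:BLpt}
|\nabla\tH_tf|^2+\beta(t)(\partial_t\tH_tf)^2\le e^{-2Kt}\tH_t(|\nabla f|^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:BL}, $\Delta H_tf$ and $\Gamma(H_tf)$ are bounded. So
Lemma~\ref{lem:time} applies and $u=\tH_tf$ is Lipschitz. The function
$G=e^{-2Kt}\tH_t(|\nabla f|^2)-\beta(t)(\partial_t\tH_tf)^2$ is
continuous, and $\Gamma(u)\le G$ a.e. Fix $x$ and $L>\sqrt{G(x)}$, and
choose $r>0$ with $G<L^2$ on $B_r(x)$. By locality,
\[
v=\min\big\{|u-u(x)|,\ L\,(r-d(x,\cdot))_+\big\}\in\Lbs
\]
satisfies $\Gamma(v)\le L^2$. By Assumption~\ref{ass}, $v$ is
$L$-Lipschitz. Since $v=|u-u(x)|$ near $x$, we get $|\nabla u|(x)\le L$.
\end{proof}

For $\phi\in\Lbs$ let $\phi_0=\phi$ and
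$\phi_r(x)=\inf_y\{\phi(y)+d(x,y)^2/(2r)\}$ be the Hopf--Lax evolution. We
recall from \cite[Sec.~3]{AGSa} that $\phi_r(x)$ is Lipschitz on
$[0,1]\times X$, that $\phi_r\in\Lbs$, and that for all $r>0$ and $x\in X$
\begin{equation}\label{eq:HJ}
\Dp\,\phi_{r+h}(x)\le-\tfrac12|\nabla\phi_r|^2(x).
\end{equation}
Kantorovich duality takes the form
\begin{equation}\label{eq:Kant}
\tfrac12W_2(\mu,\nu)^2=\sup_{\phi\in\Lbs}
\Big\{\int\phi_1\dd\nu-\int\phi_0\dd\mu\Big\}.
\end{equation}

\begin{proposition}\label{prop:dual}
For every smooth $\tau:[0,1]\to(0,\infty)$ and all $\mu,\nu\in\cP_2(X)$,
\begin{equation}\label{eq:dual}
W_2(H_{\tau(0)}\mu,H_{\tau(1)}\nu)^2\le
\int_0^1e^{-2K\tau(r)}\Big(W_2(\mu,\nu)^2+\frac{\tau'(r)^2}{\beta(\tau(r))}\Big)\dd r .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi\in\Lbs$ and let $\gamma:[0,1]\to X$ be a curve of constant speed
$\ell$ from $x$ to $y$. By \eqref{eq:BLpt}, the function
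$\psi(r,r')=\tH_{\tau(r)}\phi_{r'}(\gamma_r)$ is Lipschitz on $[0,1]^2$.
For any Lipschitz $\psi$ and a.e.\ $r$ one has \cite[Lem.~4.3.4]{AGS08}
\[
\frac{\mathrm d}{\mathrm dr}\psi(r,r)\le
\limsup_{h\downarrow0}\frac{\psi(r,r)-\psi(r-h,r)}h
+\limsup_{h\downarrow0}\frac{\psi(r,r+h)-\psi(r,r)}h .
\]
Let $A$ and $B$ be the values of $|\nabla\tH_t\phi_r|$ and
$\partial_t\tH_t\phi_r$ at the point $\gamma_r$ and the time $t=\tau(r)$.
The first term on the right is at most $\ell A+\tau'B$. By \eqref{eq:HJ}
and Fatou's lemma, the second is at most
$-\frac12\tH_\tau(|\nabla\phi_r|^2)(\gamma_r)$. So \eqref{eq:BLpt} gives
\[
\frac{\mathrm d}{\mathrm dr}\psi(r,r)
\le\ell A+\tau'B-\tfrac12e^{2K\tau}\big(A^2+\beta(\tau)B^2\big)
\le\tfrac12e^{-2K\tau}\Big(\ell^2+\frac{(\tau')^2}{\beta(\tau)}\Big).
\]
Integrate in $r$ and let $\ell\downarrow d(x,y)$:
\[
\tH_{\tau(1)}\phi_1(y)-\tH_{\tau(0)}\phi_0(x)
\le\frac12\int_0^1e^{-2K\tau}\Big(d(x,y)^2+\frac{(\tau')^2}{\beta(\tau)}\Big)\dd r .
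\]
Now integrate against an optimal coupling of $\mu$ and $\nu$, and use
\eqref{eq:Kant}.
\end{proof}

\begin{theorem}\label{thm:52}
Under Assumption~\ref{ass}, {\rm(v)} implies {\rm(ii)}. Moreover, the
entropy satisfies \eqref{eq:convex} along every geodesic whose endpoints
have finite entropy.
\end{theorem}

\begin{proof}
Given $a,b,h>0$, take $\tau(r)=h\,((1-r)a+rb)^2$ in \eqref{eq:dual}. Then
\[
\int_0^1\tau\dd r=\tfrac h3(a^2+ab+b^2),\qquad
(\tau')^2=4h(b-a)^2\tau,\qquad
\beta(\tau)=\tfrac2N\tau\,(1+O(h)).
\]
Hence, as $h\downarrow0$,
\[
W_2(H_{a^2h}\mu,H_{b^2h}\nu)^2\le
\Big(1-\tfrac{2Kh}3(a^2+ab+b^2)\Big)W_2(\mu,\nu)^2+2Nh(b-a)^2+O(h^2).
\]
This gives \eqref{eq:rate} for $H_t$, which is the $\evi_K$ gradient flow
of $\ent$. By Theorem~\ref{thm:key}, \eqref{eq:convex} holds along every
geodesic between measures of finite entropy. Such geodesics exist by
$\cd(K,\infty)$.
\end{proof}

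\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Section~\ref{sec:cd} we proved
(i)$\Leftrightarrow$(ii)$\Rightarrow$(iii), and that (iii) implies
$\rcd(K,\infty)$ and hence Assumption~\ref{ass}.
Proposition~\ref{prop:expansion} gives (iii)$\Rightarrow$(iv), for all
measures in $\cP_2(X)$. Under Assumption~\ref{ass}, Theorem~\ref{thm:45},
Proposition~\ref{prop:56} and Theorem~\ref{thm:52} give
(iv)$\Rightarrow$(v), (v)$\Leftrightarrow$(vi) and (v)$\Rightarrow$(ii).
This proves Theorem~\ref{thm:main} and completes the proof of
Theorem~\ref{thm:123}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala,
\emph{Riemannian Ricci curvature lower bounds in metric measure spaces
with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015),
4661--4701.

\bibitem{AGS08} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows
in metric spaces and in the space of probability measures}, 2nd ed.,
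Birkh\"auser, 2008.

\bibitem{AGSa} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat
flow in metric measure spaces and applications to spaces with Ricci bounds
from below}, Invent. Math. 195 (2014), 289--391.

\bibitem{AGSb} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure
spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J.
163 (2014), 1405--1490.

\bibitem{AGSc} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry--\'Emery
curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann.
Probab. 43 (2015), 339--404.

\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e, \emph{Nonlinear
diffusion equations and curvature conditions in metric measure spaces},
Mem. Amer. Math. Soc. 262 (2019), no.~1270.

\bibitem{BS} K.~Bacher, K.-T.~Sturm, \emph{Localization and tensorization
properties of the curvature-dimension condition for metric measure
spaces}, J. Funct. Anal. 259 (2010), 28--56.

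\bibitem{BE} D.~Bakry, M.~\'Emery, \emph{Diffusions hypercontractives},
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer,
1985, 177--206.

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{On Harnack
inequalities and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) 14 (2015), 705--727.

\bibitem{BL} D.~Bakry, M.~Ledoux, \emph{A logarithmic Sobolev form of the
Li--Yau parabolic inequality}, Rev. Mat. Iberoam. 22 (2006), 683--702.

\bibitem{BGGK} F.~Bolley, I.~Gentil, A.~Guillin, K.~Kuwada,
\emph{Equivalence between dimensional contractions in Wasserstein distance
and the curvature-dimension condition}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) 18 (2018); arXiv:1510.07793.

\bibitem{DS} S.~Daneri, G.~Savar\'e, \emph{Eulerian calculus for the
displacement convexity in the Wasserstein distance}, SIAM J. Math. Anal.
40 (2008), 1104--1122.

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence
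of the entropic curvature-dimension condition and Bochner's inequality on
metric measure spaces}, Invent. Math. 201 (2015), 993--1071;
arXiv:1303.4382.

\bibitem{K10} K.~Kuwada, \emph{Duality on gradient estimates and
Wasserstein controls}, J. Funct. Anal. 258 (2010), 3758--3774.

\bibitem{K15} K.~Kuwada, \emph{Space-time Wasserstein controls and
Bakry--Ledoux type gradient estimates}, Calc. Var. Partial Differential
Equations 54 (2015), 127--161.

\bibitem{LV} J.~Lott, C.~Villani, \emph{Ricci curvature for metric-measure
spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{MS} M.~Muratori, G.~Savar\'e, \emph{Gradient flows and Evolution
Variational Inequalities in metric spaces. I: Structural properties}, J.
Funct. Anal. 278 (2020), 108347.

\bibitem{RS} T.~Rajala, K.-T.~Sturm, \emph{Non-branching geodesics and
optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial
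Differential Equations 50 (2014), 831--846.

\bibitem{Sav} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery
condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$
metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{S06} K.-T.~Sturm, \emph{On the geometry of metric measure spaces.
I, II}, Acta Math. 196 (2006), 65--131, 133--177.

\bibitem{Vil} C.~Villani, \emph{Optimal transport. Old and new}, Springer,
2009.

\end{thebibliography}

\end{document}
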